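\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathscr{A}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title[A short proof of $L^p$-regularity]{A short proof of $L^p$--regularity
for nonautonomous Ornstein--Uhlenbeck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Geissert, Lorenzi and Schnaubelt on the
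maximal $L^p$-regularity, $1<p<+\infty$, of nonautonomous Ornstein--Uhlenbeck
operators with respect to their Gaussian family of invariant measures. The
lower order terms are estimated from the explicit solution formula by one
application of H\"older's inequality. The classical estimate for bounded
coefficients does the rest. We also shorten the proof of their theorem on
operators with a dominating potential.
\end{abstract}

\maketitle

\section{Introduction}

Kolmogorov equations with unbounded coefficients are naturally posed in Lebesgue
spaces over invariant measures. A basic question is whether their solutions have
the Sobolev regularity familiar from the heat equation. For time-dependent
coefficients the model case, studied in \cite{DPL,GL}, is the
Ornstein--Uhlenbeck operator
\[
\A_O(s)\varphi=\tfrac12\tr\big(Q(s)D^2\varphi\big)-B(s)x\cdot\nabla\varphi,
\qquad s\in\R,\ x\in\R^N.
\]
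Let $G_O(s,r)\varphi$ be the bounded solution at time $s\ge r$ of
\begin{equation}\label{cauchy}
D_su=\A_O(s)u,\qquad u(r)=\varphi\in C_b(\R^N).
\end{equation}
Under the assumptions recalled in Section~\ref{s2}, there are Gaussian measures
$\mu_s$ with $\int G_O(s,r)\varphi\,d\mu_s=\int\varphi\,d\mu_r$. They combine to
the measure $\nu(ds,dx)=\mu_s(dx)\,ds$ on $\R^{1+N}$, and
\begin{equation}\label{T}
(T(t)f)(s,\cdot)=G_O(s,s-t)f(s-t,\cdot),\qquad t\ge0,
\end{equation}
is a semigroup on $L^p(\R^{1+N},\nu)$. Its generator $G_p$ is a realization of
$\G=\A_O(\cdot)-D_s$. Geissert, Lorenzi and Schnaubelt
\cite[Theorem~3.11]{GLS} proved that
\begin{equation}\label{dom}
D(G_p)=W^{1,2}_p(\R^{1+N},\nu),\qquad 1<p<+\infty.
\end{equation}
This is maximal $L^p$-regularity for the equation
\begin{equation}\label{line}
D_su=(\A_O(s)-\lambda)u+f\quad\text{on }\R^{1+N},\qquad\lambda>0.
\end{equation}
The case $p=2$ had been settled in \cite{GL} by interpolation, and the autonomous
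problem in \cite{MPRS0}. For $p\ne2$ we know of no proof of \eqref{dom} other
than that of \cite{GLS}; see also the survey \cite{L}.

In \cite{GLS}, the identity \eqref{dom} is deduced from a generation theorem for
operators with a dominating potential. That theorem rests on a weighted gradient
inequality proved with a parabolic Besicovitch covering, an a priori estimate,
the continuity method, an approximation of the potential, and the autonomous
theory of \cite{MPRS} combined with Trotter's formula. The core theorem of
\cite{LZ} then identifies the semigroup.

Our proof of \eqref{dom}, in Sections~\ref{s2} and~\ref{s3}, uses none of these
steps. We show directly that
\begin{equation}\label{lower}
\big\|\,\jp{x}^2|u|+\jp{x}|\nabla u|\,\big\|_{p,\nu}
\le c\,(\|u\|_{p,\nu}+\|\G u\|_{p,\nu}),\qquad \jp{x}=(1+|x|^2)^{1/2}.
\end{equation}
After that, both the drift and the Gaussian weight produce only known terms, and
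the $L^p$-estimate for bounded coefficients, which \cite{GLS} needs as well,
finishes the proof. The idea behind \eqref{lower} is as follows. In a short time
$t$ the underlying process moves from $X$ to $Y=UX+Z$, where the noise $Z$ has
size $\sqrt t$ and is independent of $X$. Subtracting from $Z$ its regression on
$Y$ gives a second noise $Z'$, which is independent of $Y$. Since $Z-Z'$ has size
$t|Y|$, one of the two noises must be unusually large when $t\gg|Y|^{-2}$.
H\"older's inequality separates the two noises and turns this observation into
\eqref{lower}; see Proposition~\ref{key}. The resulting Theorem~\ref{main} is
slightly stronger than the original, as $Q$ need not be differentiable.

The generation theorem \cite[Theorem~3.8]{GLS} is the other main result of that
paper. We reprove it in full in Section~\ref{s4}, which is not needed for
\eqref{dom}. There Taylor's formula with a variable step replaces the covering
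argument, and a single truncation gives existence. We do not consider the
extensions to $L^1$ and $C_0$ in \cite[Section~4]{GLS}.

Several ingredients come from earlier work. The solution formula and the use of
an invariant core are from \cite{DPL,GL}. Passing to Lebesgue measure by
multiplying with the $p$-th root of the density is taken from
\cite{DV,MPRS,GLS}, and Lemma~\ref{hardy} is well known, cf.\
\cite[Lemma~7.1]{MPRS}. Proposition~\ref{key} is a form of Schur's test. Its
closest relatives known to us concern autonomous symmetric operators: the bound
for $|x|^2(-\Delta+|x|^2)^{-1}$ in \cite{BT}, and the estimates of the Mehler
kernel in \cite{NP,H}. In Section~\ref{s4} we keep from \cite{MPRS,GLS} the
multiplier $W^{p-1}|u|^{p-2}u$, the idea of approximating by bounded potentials,
and the passage from the semigroup to the evolution family.

\subsection*{Notations}
Functions are real valued, $p\in(1,+\infty)$ and $p'=p/(p-1)$. The symbols
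$\nabla$, $D^2$ and $\Div$ act on $x$ only, and $A^*$ is the transpose of $A$.
We write $\|\cdot\|_p$ and $\|\cdot\|_{p,\nu}$ for the $L^p$-norms with respect
to Lebesgue measure and to $\nu$. The space $W^{1,2}_p(\R^{1+N},\nu)$ consists of
all $u$ with $u,D_su,\nabla u,D^2u$ in $L^p(\R^{1+N},\nu)$ and has its usual
norm. Lebesgue measure is dropped from the notation. Expectation is denoted by
$\E$. Constants $c$ depend only on $N$, $p$ and the bounds in the hypotheses,
whereas $c(u)$ may depend on $u$.

\section{The semigroup of the parabolic Ornstein--Uhlenbeck operator}\label{s2}

Let the matrices $U(s,r)$ be determined by $D_sU(s,r)=B(s)U(s,r)$ and $U(r,r)=I$.
In this section and the next we assume the following.

\begin{hyp}\label{hyp}
\begin{enumerate}[(i)]
\item The matrix functions $Q$ and $B$ are bounded and continuous on $\R$.
\item $Q(s)=Q^*(s)\ge\eta_0I$ for all $s\in\R$ and some $\eta_0>0$.
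\item $\|U(r,s)\|\le C_0e^{-\omega(s-r)}$ for all $s\ge r$ and some
$C_0,\omega>0$.
\end{enumerate}
\end{hyp}

In \cite{GLS} it is also required that $Q\in C^1_b$. We set
\[
Q_{r,s}=\int_r^sU(r,\xi)Q(\xi)U^*(r,\xi)\,d\xi\quad(r\le s\le+\infty),
\qquad Q_r=Q_{r,+\infty}.
\]
The measure $\mu_s$ is the centered Gaussian measure with covariance $Q_s$. By
\cite[Section~2]{GL}, with time reversed, the solution of \eqref{cauchy} is
\begin{equation}\label{mehler}
G_O(s,r)\varphi(x)=\E\,\varphi(U(r,s)x+Z),
\end{equation}
where $Z$ is a centered Gaussian vector with covariance $Q_{r,s}$. Splitting the
integral gives
\[
Q_{r,\sigma}=Q_{r,s}+U(r,s)Q_{s,\sigma}U^*(r,s),\qquad r\le s\le\sigma\le+\infty.
\]
For finite $\sigma$ this yields $G_O(\sigma,s)G_O(s,r)=G_O(\sigma,r)$. For
$\sigma=+\infty$ it says:
\begin{equation}\label{inv}
\text{if $X$ has law $\mu_s$ and is independent of $Z$, then $U(r,s)X+Z$ has
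law $\mu_r$.}
\end{equation}
By Jensen's inequality, \eqref{mehler} therefore defines a positive contraction
from $L^p(\R^N,\mu_r)$ to $L^p(\R^N,\mu_s)$. Hence \eqref{T} is a semigroup of
positive contractions on $L^p(\R^{1+N},\nu)$.

Given $s\in\R$ and $t>0$, we abbreviate $U=U(s-t,s)$ and $\Sigma=Q_{s-t,s}$, and
we let $Z$ have covariance $\Sigma$. Thus
\begin{equation}\label{Tform}
T(t)f(s,x)=\E\,f(s-t,Ux+Z).
\end{equation}

\begin{lem}\label{bounds}
For $s\in\R$ and $0<t\le1$ we have
\[
\|U^{\pm1}\|\le c,\qquad c^{-1}tI\le\Sigma\le ctI,\qquad
c^{-1}I\le Q_s\le cI,\qquad\|D_sQ_s\|\le c.
\]
\end{lem}

\begin{proof}
The first bound is Gronwall's lemma. It shows that the integrand defining
$\Sigma$ lies between $c^{-1}I$ and $cI$, which gives the second. The third
follows from $Q_s\ge Q_{s,s+1}$ and Hypothesis~\ref{hyp}(iii), and the last from
$D_sQ_s=B(s)Q_s+Q_sB^*(s)-Q(s)$.
\end{proof}

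Let $\cC$ be the space of all $u$ that vanish for large $|s|$ and for which $u$,
$\nabla u$, $D^2u$ and $\jp{x}^{-1}D_su$ are continuous and bounded. Then
$C_c^\infty(\R^{1+N})\subset\cC\subset W^{1,2}_p(\R^{1+N},\nu)$.

\begin{lem}\label{core}
The semigroup $T(\cdot)$ is strongly continuous, $\cC$ is a core for its
generator $G_p$, and $G_pu=\G u$ for $u\in\cC$.
\end{lem}

\begin{proof}
Let $u\in\cC$ and write $Z=\Sigma^{1/2}Z_0$ with $Z_0$ standard Gaussian. For
fixed $t>0$, the matrices $U$ and $\Sigma^{1/2}$ are $C^1$ in $s$.
Differentiating \eqref{Tform} under the expectation, we see that $T(t)u\in\cC$.
Next, $T(t)u(s,x)-u(s,x)$ is the sum of
\[
\E[u(s-t,Ux+Z)-u(s,Ux+Z)],\quad \E[u(s,Ux+Z)-u(s,Ux)],\quad u(s,Ux)-u(s,x).
\]
We have $\E Z=0$, and $U=I-tB(s)+o(t)$, $\Sigma=tQ(s)+o(t)$ as $t\to0$. By
Taylor's formula, the three terms divided by $t$ tend pointwise to $-D_su$,
$\frac12\tr(QD^2u)$ and $-Bx\cdot\nabla u$. For $t\le1$ these quotients are
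bounded by $c(u)\jp{x}$ and vanish for $s$ outside a fixed interval. So
$t^{-1}(T(t)u-u)\to\G u$ in $L^p(\R^{1+N},\nu)$. As $\cC$ is dense, $T(\cdot)$ is
strongly continuous. Finally, a dense invariant subspace of $D(G_p)$ is a core
\cite[Proposition~II.1.7]{EN}.
\end{proof}

The only regularity result that we quote concerns bounded coefficients. For
$a\in C^1_b(\R^{1+N})$, which covers the setting of \cite{GLS}, it belongs to the
classical theory of \cite[Chapter~IV]{LSU}. For the version without smoothness
in $s$, see \cite{K1,K2}.

\begin{thm}\label{CZ}
Let $a=a(s,x)$ be a bounded, continuous, symmetric and uniformly positive
definite matrix function with bounded $x$-derivatives. Put
$Hv=\tr(aD^2v)-D_sv$.
\begin{enumerate}[(a)]
\item $\|v\|_{W^{1,2}_p(\R^{1+N})}\le c\,(\|Hv\|_p+\|v\|_p)$ for all
$v\in W^{1,2}_p(\R^{1+N})$.
\item If $b$ and $b_0$ are bounded and measurable, then
$\lambda-H-b\cdot\nabla-b_0$ maps $W^{1,2}_p(\R^{1+N})$ onto $L^p(\R^{1+N})$ for
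all large $\lambda$.
\end{enumerate}
\end{thm}

Part (b) is used only in Section~\ref{s4}.

\section{The domain of the generator for $1<p<+\infty$}\label{s3}

Both terms on the left of \eqref{lower} will be dominated by the positive
operator
\[
Kf(s,x)=\int_0^1\E\Big[\Big(\jp{x}^2+\frac{\jp{x}|Z|}{t}\Big)f(s-t,Ux+Z)\Big]\,dt.
\]
The next proposition is the heart of the proof.

\begin{prop}\label{key}
We have $\|Kf\|_{p,\nu}\le c\,\|f\|_{p,\nu}$ for all measurable $f\ge0$.
\end{prop}

\begin{proof}
Fix $s\in\R$ and $0<t\le1$. Let $X$ have law $\mu_s$ and be independent of $Z$.
Set
\[
Y=UX+Z,\qquad Z'=Z-\Sigma Q_{s-t}^{-1}Y.
\]
By \eqref{inv}, $Y$ has law $\mu_{s-t}$. Since $\E[ZY^*]=\Sigma$, we get
$\E[Z'Y^*]=0$, so the jointly Gaussian vectors $Z'$ and $Y$ are independent. The
covariance of $Z'$ is $\Sigma-\Sigma Q_{s-t}^{-1}\Sigma\le\Sigma\le ctI$.
Consequently,
\[
\zeta=1+|Z|/\sqrt t\ \text{ is independent of $X$},\qquad
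\zeta'=1+|Z'|/\sqrt t\ \text{ is independent of $Y$},
\]
and each moment of $\zeta$ and $\zeta'$ is bounded uniformly in $s$ and $t$.

Put $R=\zeta\zeta'$. From $Y=Q_{s-t}\Sigma^{-1}(Z-Z')$, $X=U^{-1}(Y-Z)$ and
Lemma~\ref{bounds} we read off
\begin{equation}\label{three}
\sqrt t\,\jp{Y}\le cR,\qquad\sqrt t\,\jp{X}\le cR,\qquad\jp{X}\le cR\,\jp{Y}.
\end{equation}
The weight in $K$ thus satisfies
\[
m:=\jp{X}^2+\frac{\jp{X}|Z|}{t}\le cR\,\frac{\jp{X}}{\sqrt t}
\le cR^2\,\frac{\jp{Y}}{\sqrt t}.
\]
We compare it with the function
\[
k_t(x)=\frac{\jp{x}}{\sqrt t\,(1+\sqrt t\,\jp{x})^2},\qquad\text{for which}\quad
\int_0^{+\infty}k_t(x)\,dt=2\quad\text{for every }x.
\]
The first two bounds in \eqref{three} give
\[
m\le cR^4\min\{k_t(X),k_t(Y)\}
\le c\,\big(\zeta^4k_t(X)^{1/p'}\big)\big(\zeta'^{\,4}k_t(Y)^{1/p}\big).
\]
Let $g\ge0$, and let $\iint$ denote integration over $(s,t)\in\R\times(0,1)$.
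H\"older's inequality yields
\begin{align*}
\int g\,Kf\,d\nu&=\iint\E\big[m\,g(s,X)f(s-t,Y)\big]\\
&\le c\Big(\iint\E\big[\zeta^{4p'}k_t(X)g(s,X)^{p'}\big]\Big)^{\frac1{p'}}
\Big(\iint\E\big[\zeta'^{\,4p}k_t(Y)f(s-t,Y)^p\big]\Big)^{\frac1p}.
\end{align*}
By independence, the moments of $\zeta$ and $\zeta'$ factor out. What remains of
the two integrals is
\[
\int_0^1\!\!\int k_t\,g^{p'}d\nu\,dt\le2\|g\|_{p',\nu}^{p'}\qquad\text{and}\qquad
\int_0^1\!\!\int k_t\,f^pd\nu\,dt\le2\|f\|_{p,\nu}^p.
\]
The assertion follows by duality.
\end{proof}

For the easy inclusion in \eqref{dom} we need a Hardy type inequality.

\begin{lem}\label{hardy}
For $w\in C^1_b(\R^N)$ and $s\in\R$ we have
$\int\jp{x}^p|w|^pd\mu_s\le c\int(|w|+|\nabla w|)^pd\mu_s$.
\end{lem}

\begin{proof}
Integration by parts gives
\[
\int(Q_s^{-1}x\cdot x)\jp{x}^{p-2}|w|^p\,d\mu_s
=\int\Div\big(x\jp{x}^{p-2}|w|^p\big)\,d\mu_s.
\]
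Since $\jp{x}^2\le\jp{x}+c\,Q_s^{-1}x\cdot x$, it follows that
\[
\int\jp{x}^p|w|^pd\mu_s\le c\int\jp{x}^{p-1}|w|^{p-1}(|w|+|\nabla w|)\,d\mu_s.
\]
Now apply H\"older's inequality.
\end{proof}

\begin{prop}\label{equiv}
For all $u\in\cC$ we have
\[
c^{-1}\|u\|_{W^{1,2}_p(\R^{1+N},\nu)}\le\|u\|_{p,\nu}+\|\G u\|_{p,\nu}
\le c\,\|u\|_{W^{1,2}_p(\R^{1+N},\nu)}.
\]
\end{prop}

\begin{proof}
The second inequality is Lemma~\ref{hardy} for $w=D_ju(s,\cdot)$, integrated in
$s$. To prove the first, we integrate the derivative of $t\mapsto(1-t)T(t)u$ and
obtain
\[
u=\int_0^1T(t)f_t\,dt,\qquad f_t=u-(1-t)\G u.
\]
This holds at every point, because both sides are continuous. Writing
\eqref{Tform} as an integral against the Gaussian density with mean $Ux$ and
differentiating that density, we find
\[
\nabla T(t)f_t(s,x)=U^*\Sigma^{-1}\,\E\big[Z\,f_t(s-t,Ux+Z)\big].
\]
This is bounded by $c(u)t^{-1/2}\jp{x}$, so we may differentiate under the
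$t$-integral. As $\|U^*\Sigma^{-1}\|\le c/t$, we arrive at
\[
\ell:=\jp{x}^2|u|+\jp{x}|\nabla u|\le c\,K(|u|+|\G u|).
\]
Proposition~\ref{key} now gives \eqref{lower}, that is,
$\|\ell\|_{p,\nu}\le c\,(\|u\|_{p,\nu}+\|\G u\|_{p,\nu})$.

Let $h=\exp(-\frac1{2p}Q_s^{-1}x\cdot x)$. By Lemma~\ref{bounds}, the norms
$\|hf\|_p$ and $\|f\|_{p,\nu}$ are equivalent, and $|\nabla h|\le c\jp{x}h$,
$|D_sh|+|D^2h|\le c\jp{x}^2h$. So $v=hu$ belongs to $W^{1,2}_p(\R^{1+N})$, and
\begin{equation}\label{comm}
|D_sv-hD_su|+|D^2v-hD^2u|\le c\,h\ell.
\end{equation}
Since also $|Bx\cdot\nabla u|\le c\ell$, we have
$|\frac12\tr(QD^2v)-D_sv|\le h\,(|\G u|+c\ell)$. Theorem~\ref{CZ}(a) with
$a=Q/2$, followed by \eqref{comm}, shows that
\[
\|D_su\|_{p,\nu}+\|D^2u\|_{p,\nu}\le c\,(\|\G u\|_{p,\nu}+\|\ell\|_{p,\nu}).
\]
As $|u|$ and $|\nabla u|$ are bounded by $\ell$, the proof is complete.
\end{proof}

We can now prove the main theorem.

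\begin{thm}\label{main}
Assume Hypothesis~$\ref{hyp}$ and let $1<p<+\infty$.
\begin{enumerate}[(a)]
\item The operator $\G$ with domain $W^{1,2}_p(\R^{1+N},\nu)$ is the generator
$G_p$ of the positive contraction semigroup \eqref{T} on $L^p(\R^{1+N},\nu)$.
This semigroup is induced by the positive and contractive evolution family $G_O$
of problem \eqref{cauchy}.
\item For $\lambda>0$ and $f\in L^p(\R^{1+N},\nu)$, equation \eqref{line} has
exactly one solution in $W^{1,2}_p(\R^{1+N},\nu)$, namely $(\lambda-G_p)^{-1}f$.
\item Let $r\in\R$ and $\varphi\in L^p(\R^N,\mu_r)$, for instance
$\varphi\in L^p(\R^N)$. For every compact interval $J\subset(r,+\infty)$, the
function $u=G_O(\cdot,r)\varphi$ belongs to $W^{1,2}_p(J\times\R^N,\nu)$ and
satisfies $D_su=\A_O(s)u$ there.
\end{enumerate}
\end{thm}

\begin{proof}
The space $\cC$ is dense in $D(G_p)$ by Lemma~\ref{core}. It is also dense in
$W^{1,2}_p(\R^{1+N},\nu)$ by cutting off and mollifying, since $\nu$ has a
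positive continuous density. Both spaces are complete and embed into
$L^p(\R^{1+N},\nu)$, and their norms are equivalent on $\cC$ by
Proposition~\ref{equiv}. Hence they coincide, and $G_p=\G$ on them. This proves
(a), and (b) follows because $T(\cdot)$ is contractive.

For (c), take $\phi\in C_c^\infty((r,+\infty))$ with $\phi=1$ near $J$, and extend
$u$ by zero for $s<r$. The evolution law gives $T(t)(\phi u)=\phi(\cdot-t)u$.
Since $u(s)$ is bounded in $L^p(\R^N,\mu_s)$, it follows that $\phi u\in D(G_p)$
and $G_p(\phi u)=-\phi'u$. Now use (a).
\end{proof}

\section{General operators with a dominating potential}\label{s4}

We turn to the operators
\[
\cL u=\A(s)u-D_su,\qquad\A(s)u=\Div(a\nabla u)+F\cdot\nabla u-Vu,
\]
on $L^p(\R^{1+N})$, for which no solution formula is available. The assumptions
are those of \cite[Theorem~3.8]{GLS}, except that $W$ need not be $C^1$.
\begin{enumerate}
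\item[\bf(A1)] $a\in C^1_b(\R^{1+N})$ is symmetric, and $\eta_0I\le a\le M^2I$
with $\eta_0>0$.
\item[\bf(A2)] $W\ge c_0>0$ is locally Lipschitz, and
$|D_sW|\le\beta W^2+K_\beta$, $|\nabla W|\le\gamma W^{3/2}+K'_\gamma$ a.e., where
$\beta,\gamma>0$ and $K_\beta,K'_\gamma\ge0$.
\item[\bf(A3)] $V$ is measurable, and $W\le V\le c_1W$.
\item[\bf(A4)] $F$ is continuous, and $|F|\le\kappa W^{1/2}$.
\item[\bf(A5)] $\nabla F$ is continuous, and $\Div F\ge-\theta W$ with
$0\le\theta<p$.
\end{enumerate}
In addition, we require
\begin{equation}\label{small}
\delta:=1-\frac\theta p-(p-1)\Big(\frac{\beta+\gamma\kappa}{p}
+\frac{\gamma^2M^2}{4}\Big)>0.
\end{equation}
Let $L_p$ be $\cL$ with the domain
\[
\D_p=\{u\in W^{1,2}_p(\R^{1+N}):Wu\in L^p(\R^{1+N})\},\qquad
\|u\|_{\D_p}=\|u\|_{W^{1,2}_p(\R^{1+N})}+\|Wu\|_p.
\]
Test functions are dense in $\D_p$, again by cutting off and mollifying. The
first lemma is Landau's inequality with a step adapted to $W$.

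\begin{lem}\label{landau}
Assume {\rm(A2)} with $K'_\gamma=0$. For $u\in C_c^\infty(\R^{1+N})$,
$0<\eps\le1/\gamma$ and $j=1,\dots,N$ we have
\[
\|W^{1/2}D_ju\|_p\le\eps\,\|D_{jj}u\|_p+6\eps^{-1}\|Wu\|_p.
\]
\end{lem}

\begin{proof}
The function $h=\eps W^{-1/2}$ is $\frac12$-Lipschitz in $x$. For $0\le t\le1$,
let $\Psi_t(s,x)=(s,x+th(s,x)e_j)$. On each line parallel to $e_j$, this map is
increasing with slope at least $\frac12$. Hence $\|g\circ\Psi_t\|_p\le2\|g\|_p$
for all $g$. Taylor's formula reads
\[
h^{-1}D_ju=h^{-2}(u\circ\Psi_1-u)-\int_0^1(1-t)\,(D_{jj}u)\circ\Psi_t\,dt.
\]
Since $h\circ\Psi_1\le\frac32h$, we have $h^{-2}\le\frac94h^{-2}\circ\Psi_1$.
Therefore $\|h^{-1}D_ju\|_p\le\frac{11}2\|h^{-2}u\|_p+\|D_{jj}u\|_p$. Multiply by
$\eps$.
\end{proof}

\begin{lem}\label{mult}
Let $u\in C_c^\infty(\R^{1+N})$, $u_+=\max\{u,0\}$, and let $\rho>0$ be locally
Lipschitz. Then
\[
-\int(\cL u)\,u_+^{p-1}\rho\ \ge\int u_+^p\Big[V\rho+\frac{\Div(F\rho)-D_s\rho}{p}
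-\frac{M^2|\nabla\rho|^2}{4(p-1)\rho}\Big].
\]
\end{lem}

\begin{proof}
The terms with $D_s$ and $F$ come from one integration by parts. For the
diffusion term put $\psi(y)=y_+(y^2+\sigma)^{(p-2)/2}$, where $\sigma=0$ if
$p\ge2$ and $\sigma>0$ if $p<2$. This function is locally Lipschitz, and for
$y>0$ it satisfies $\psi'(y)\ge(p-1)(y^2+\sigma)^{(p-2)/2}$. Thus
$\psi^2/\psi'\le y^p/(p-1)$. Completing the square, we obtain
\begin{align*}
-\int\Div(a\nabla u)\,\psi(u)\rho
&=\int_{\{u>0\}}\big(\psi'(u)\rho\,a\nabla u\cdot\nabla u
+\psi(u)\,a\nabla u\cdot\nabla\rho\big)\\
&\ge-\int u_+^p\,\frac{M^2|\nabla\rho|^2}{4(p-1)\rho}.
\end{align*}
If $p<2$, let $\sigma\to0$ on the left.
\end{proof}

\begin{prop}\label{apriori}
Assume {\rm(A1)--(A5)} and \eqref{small}, and set $\delta_0=(1-\theta/p)c_0$. For
$u\in\D_p$ and $\lambda\ge0$ we have
\begin{gather}
c^{-1}\|u\|_{\D_p}\le\|\cL u\|_p+\|u\|_p\le c\,\|u\|_{\D_p},\label{ap}\\
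(\lambda+\delta_0)\|u_+\|_p\le\|(\lambda u-\cL u)_+\|_p.\label{disp}
\end{gather}
\end{prop}

\begin{proof}
By density it suffices to treat test functions. To prove \eqref{ap}, we may add
the same large constant to $V$ and $W$, and so assume $K_\beta=K'_\gamma=0$. The
upper bound then follows from Lemma~\ref{landau}. For $\rho=W^{p-1}$, the bracket
in Lemma~\ref{mult} is at least $\delta W^p$. Adding the inequalities for $u$ and
$-u$ and using H\"older's inequality, we get $\delta\|Wu\|_p\le\|\cL u\|_p$.
Theorem~\ref{CZ}(a) and Lemma~\ref{landau} now give
\[
\|u\|_{\D_p}\le c\,(\|\cL u\|_p+\|W^{1/2}\nabla u\|_p+\|Wu\|_p)
\le c\,(1+\eps^{-1})\|\cL u\|_p+c\eps\|u\|_{\D_p},
\]
and a small $\eps$ proves \eqref{ap}. For $\rho=1$ and the original $V$, the
bracket is at least $\delta_0$. Hence
$(\lambda+\delta_0)\|u_+\|_p^p\le\int(\lambda u-\cL u)u_+^{p-1}$, which implies
\eqref{disp}.
\end{proof}

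An evolution family $G(s,r)$, $s\ge r$, on a Banach space $E$ is a strongly
continuous family of bounded operators with $G(s,s)=I$ and
$G(\sigma,s)G(s,r)=G(\sigma,r)$. We use the following abstract criterion
\cite[Theorem~3.4]{RRS}. Let $L$ generate a $C_0$-semigroup $S(\cdot)$ on
$L^p(\R,E)$. Suppose that $D(L)$ embeds continuously and densely into
$C_0(\R,E)$, and that $\phi u\in D(L)$ and $L(\phi u)=\phi Lu-\phi'u$ for all
$u\in D(L)$ and $\phi\in C^1_c(\R)$. Then $(S(t)f)(s)=G(s,s-t)f(s-t)$ for an
evolution family $G$.

\begin{thm}\label{general}
Assume {\rm(A1)--(A5)} and \eqref{small}.
\begin{enumerate}[(a)]
\item $L_p$ generates a positive contraction semigroup $S_p(\cdot)$ on
$L^p(\R^{1+N})$. It is induced by an evolution family $G_p(s,r)$ of positive
contractions on $L^p(\R^N)$.
\item For $f\in L^p(\R^{1+N})$, the only solution in $\D_p$ of $D_su=\A(s)u+f$ is
\[
u(s)=-L_p^{-1}f(s)=\int_{-\infty}^sG_p(s,r)f(r)\,dr.
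\]
For $\varphi\in L^p(\R^N)$ and a compact interval $J\subset(r,+\infty)$, the
function $u=G_p(\cdot,r)\varphi$ satisfies $u\in W^{1,2}_p(J\times\R^N)$,
$Vu\in L^p(J\times\R^N)$ and $D_su=\A(s)u$ on $J\times\R^N$.
\item If {\rm(A5)} and \eqref{small} also hold for $q\in(1,+\infty)$, then the
semigroups and the evolution families for $p$ and $q$ agree on $L^p\cap L^q$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1.} Applying \eqref{disp} to $\pm u$ shows that $L_p+\delta_0$ is
dissipative, and that $\lambda u-\cL u\ge0$ implies $u\ge0$. We check that
$I-L_p$ is onto. Let $B_n\subset\R^{1+N}$ be the ball of radius $n$ about the
origin. Choose $\eta_n\in C_c^\infty(B_{2n})$ with $0\le\eta_n\le1$, $\eta_n=1$
on $B_n$ and $|\nabla\eta_n|\le c/n$. With $m_n=\sup_{B_{2n}}W$, set
\[
W_n=\min\{W,m_n\},\qquad V_n=\min\{V,c_1m_n\},\qquad F_n=\eta_nF.
\]
These functions are bounded and agree with $W,V,F$ on $B_n$. They satisfy
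(A2)--(A4) with the same constants, and $\Div F_n\ge-(\theta+c/n)W_n$. For large
$n$, Proposition~\ref{apriori} thus applies to the corresponding operators
$\cL_n$ with constants independent of $n$.

By Theorem~\ref{CZ}(b), $\lambda-\cL_n$ is onto for large $\lambda$. By
dissipativity, it is then onto for all $\lambda>0$
\cite[Proposition~II.3.14]{EN}. Given $f\in L^p(\R^{1+N})$, the solutions of
$u_n-\cL_nu_n=f$ satisfy
\[
\|u_n\|_{W^{1,2}_p(\R^{1+N})}+\|W_nu_n\|_p\le c\,\|f\|_p.
\]
Let $u$ be a weak limit point of $(u_n)$ in $W^{1,2}_p(\R^{1+N})$. On each ball
we have $\cL_n=\cL$ and $W_n=W$ for large $n$. Hence $u-\cL u=f$ and
$\|Wu\|_p\le c\|f\|_p$. By the Lumer--Phillips theorem, $L_p$ generates a
semigroup with $\|S_p(t)\|\le e^{-\delta_0t}$. It is positive because its
resolvent is.

\emph{Step 2.} The space $\D_p$ embeds into $W^1_p(\R,L^p(\R^N))$, hence into
$C_0(\R,L^p(\R^N))$, and it contains the test functions. So the criterion above
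provides $G_p(s,r)$. Apply $S_p(t)$ to $\mathbf 1_J(s)\varphi(x)$ and let the
interval $J$ shrink to a point. By strong continuity, $G_p(s,r)$ is positive and
has norm at most $e^{-\delta_0(s-r)}$. This proves (a). The formula in (b) is
$-L_p^{-1}=\int_0^{+\infty}S_p(t)\,dt$, and the rest of (b) is shown exactly as
Theorem~\ref{main}(c).

\emph{Step 3.} By symmetry let $p<q$. Take $\lambda>0$ and $f\in L^p\cap L^q$,
and set
\[
w=(\lambda-L_p)^{-1}f-(\lambda-L_q)^{-1}f,\qquad
v=e^{-\eps(1+s^2+|x|^2)^{1/2}}w,\qquad0<\eps\le1.
\]
By H\"older's inequality, $v\in\D_p$. Since $\lambda w-\cL w=0$, the product rule
and (A4) give $|\lambda v-\cL v|\le c\eps\,(|\nabla v|+W|v|)$. Then
Proposition~\ref{apriori} yields $\|v\|_{\D_p}\le c(\lambda)\,\eps\|v\|_{\D_p}$,
so $v=0$ for small $\eps$. Thus the resolvents agree on $L^p\cap L^q$, and so do
the semigroups. Testing with $\mathbf 1_J(s)\varphi(x)$ as in Step~2 gives the
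same for the evolution families.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} B. Bongioanni, J.L. Torrea, \emph{Sobolev spaces associated to the
harmonic oscillator}, Proc. Indian Acad. Sci. Math. Sci. \textbf{116} (2006),
337--360.

\bibitem{DPL} G. Da Prato, A. Lunardi, \emph{Ornstein--Uhlenbeck operators with
time periodic coefficients}, J. Evol. Equ. \textbf{7} (2007), 587--614.

\bibitem{DV} G. Da Prato, V. Vespri, \emph{Maximal $L^p$ regularity for elliptic
equations with unbounded coefficients}, Nonlinear Anal. \textbf{49} (2002),
747--755.

\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-Parameter Semigroups for Linear
Evolution Equations}, Springer, 2000.

\bibitem{GLS} M. Geissert, L. Lorenzi, R. Schnaubelt, \emph{$L^p$-regularity for
parabolic operators with unbounded time-dependent coefficients},
arXiv:0903.3117.

\bibitem{GL} M. Geissert, A. Lunardi, \emph{Invariant measures and maximal $L^2$
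regularity for nonautonomous Ornstein--Uhlenbeck equations}, J. Lond. Math. Soc.
(2) \textbf{77} (2008), 719--740.

\bibitem{H} S. Harris, \emph{Optimal angle of the holomorphic functional calculus
for the classical Ornstein--Uhlenbeck operator on $L^p$}, arXiv:1812.08300.

\bibitem{K1} N.V. Krylov, \emph{Parabolic and elliptic equations with VMO
coefficients}, Comm. Partial Differential Equations \textbf{32} (2007),
453--475.

\bibitem{K2} N.V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in
Sobolev Spaces}, Amer. Math. Soc., 2008.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, \emph{Linear
and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{L} L. Lorenzi, \emph{Nonautonomous Kolmogorov equations in the whole
space: a survey on recent results}, arXiv:1210.8392.

\bibitem{LZ} L. Lorenzi, A. Zamboni, \emph{Cores for parabolic operators with
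unbounded coefficients}, J. Differential Equations \textbf{246} (2009),
2724--2761.

\bibitem{MPRS0} G. Metafune, J. Pr\"uss, A. Rhandi, R. Schnaubelt, \emph{The
domain of the Ornstein--Uhlenbeck operator on an $L^p$-space with invariant
measure}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 471--485.

\bibitem{MPRS} G. Metafune, J. Pr\"uss, A. Rhandi, R. Schnaubelt,
\emph{$L^p$-regularity for elliptic operators with unbounded coefficients}, Adv.
Differential Equations \textbf{10} (2005), 1131--1164.

\bibitem{NP} J. van Neerven, P. Portal, \emph{Weyl calculus with respect to the
Gaussian measure and restricted $L^p$-$L^q$ boundedness of the
Ornstein--Uhlenbeck semigroup in complex time}, arXiv:1702.03602.

\bibitem{RRS} F. R\"abiger, A. Rhandi, R. Schnaubelt, \emph{Perturbation and an
abstract characterization of evolution semigroups}, J. Math. Anal. Appl.
\textbf{198} (1996), 516--533.

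\end{thebibliography}

\end{document}
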